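\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theoremm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\def\supp{\mathop{\rm supp}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\cont}{\mathfrak c}

\title[Subgroups and products of reflexive $P$-groups]{Reflexive subgroups and non-reflexive products of $P$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galindo, Recoder-N\'u\~nez and Tkachenko proved that the $P$-modification $PD$ of a product $D$ of feathered Abelian groups is reflexive. We prove, for a wider class of factors, that every subgroup of $PD$ of index less than $2^{\aleph_1}$ is reflexive, and that this bound is optimal whenever $PD$ is nondiscrete. The theorem does not extend to arbitrary reflexive factors: in ZFC there is a complete reflexive $P$-group $E$ such that $P(E^\omega)$ is not reflexive. We also show that the existence of a nondiscrete reflexive Lindel\"of $P$-group is independent of ZFC. These results solve four problems posed by the above authors.
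\end{abstract}

\maketitle

\textit{AMS Subj. Class. (2020):} {\small 22D35; 54H11; 54G10; 54B10; 03E35}

\section{Introduction}

Pontryagin duality is preserved by Tychonoff products, by a theorem of Kaplan \cite{Kap}. Much less is known when the product topology is refined by declaring all $G_\delta$-sets open. The resulting groups are \emph{$P$-groups}, and for a long time the duality theory of $P$-groups amounted to a non-reflexive example due to Leptin \cite{Lep}.

Galindo, Recoder-N\'u\~nez and Tkachenko \cite{GRT,GRT2} found the first nondiscrete reflexive $P$-groups. Their main theorem states that if each factor of a product $D$ is feathered, or just contains a compact subgroup of type $G_\delta$, then the $P$-modification $PD$ is reflexive. They also exhibited some proper dense reflexive subgroups, among them certain subgroups of index $2$ in $P\Z_2^\tau$.

It was shown later in \cite{GTBH} that reflexive $P$-groups are stable under extensions, and that the $P$-modification of a reflexive group need not be reflexive. The latter result solves Problem~2 of \cite{GRT}. For $P$-groups reflexivity coincides with $g$-barrelledness, whose stability under Tychonoff products and direct sums is established in \cite{BCDM}. None of these results enlarges the class of factors in the product theorem. To our knowledge, the following two proposals for strengthening it have remained open.

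\begin{question}[{\cite[Problem~1]{GRT}}]\label{Q1}
Does the product theorem remain true when the factors are arbitrary reflexive $P$-groups?
\end{question}

\begin{question}[{\cite[Problem~4]{GRT}}]\label{Q2}
Are all subgroups of finite, or countable, index in $P\Z_2^\tau$ reflexive?
\end{question}

The examples obtained from products contain large closed discrete subgroups, which led to a third question.

\begin{question}[{\cite[Problem~3]{GRT}}]\label{Q3}
Can a nondiscrete reflexive $P$-group be Lindel\"of?
\end{question}

Our main theorem answers Question~\ref{Q2} positively in a much stronger form: in every nondiscrete $P$-modified product of the above kind, the least index of a non-reflexive subgroup is exactly $2^{\aleph_1}$. It may be compared with the theorem of Saxon--Levin and Valdivia \cite{SL,Val} on countable-codimensional subspaces of barrelled spaces. We answer Question~\ref{Q1} negatively in ZFC, and we show that ZFC does not decide Question~\ref{Q3}. Problem~5 of \cite{GRT} is solved along the way.

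\section{Notation}\label{Sec:Not}

Groups are Abelian and topological groups are Hausdorff. We write $\T$ for the multiplicative circle group and $G^\wedge$ for the group of continuous characters of $G$ with the compact-open topology. The group $G$ is \emph{reflexive} if the evaluation map $G\to G^{\wedge\wedge}$ is a topological isomorphism. The \emph{$P$-modification} $PG$ is the group $G$ with the topology generated by its $G_\delta$-sets, and $G$ is a \emph{$P$-group} if $G=PG$.

We use the following standard facts about a $P$-group $G$ (see \cite[Section~4.4]{AT}). The open subgroups form a base at $0$. Subgroups and Hausdorff quotients of $G$ are $P$-groups. Countable subsets of $G$ are closed and discrete, so compact subsets are finite and $G^\wedge$ is a subspace of $\T^G$. Continuous characters have open kernels, and they separate closed subgroups from points outside them. A set $K\subset G^\wedge$ is \emph{equicontinuous} exactly when its members are trivial on a common open subgroup. Hence countable sets are equicontinuous, while a set separating the points of a nondiscrete $G$ is not.

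We need two results from \cite{GRT}, whose numbering we take from the arXiv version of February 2010.

\begin{theorem}[{\cite[Theorem~5.4 and Proposition~5.9]{GRT}}]\label{T:crit}
A $P$-group $G$ is reflexive if and only if all compact subsets of $G^\wedge$ are equicontinuous. Hausdorff quotients of reflexive $P$-groups are reflexive.
\end{theorem}

For $D=\prod_{i\in I}D_i$ and $J\subset I$, put $D_J=\prod_{i\in J}D_i$ and let $U(J)$ be the subgroup of elements vanishing on $J$. The subgroup $\Sigma D$ of $PD$ consists of the elements with countable support. Direct sums $\bigoplus_{s\in S}H_s$ carry the box topology, with basic neighbourhoods $\bigoplus_s V_s$.

A \emph{chain} is a sequence $(U_\alpha)_{\alpha<\omega_1}$ of subgroups with $U_\beta\subset U_\alpha$ for $\alpha<\beta$; repetitions are allowed. A subgroup is \emph{$\omega_1$-dense} if it meets every nonempty intersection of at most $\aleph_1$ open sets. A group is \emph{$\omega_1$-pseudocompact} if it is an $\omega_1$-dense subgroup of a compact group. Compact groups and, more generally, initially $\omega_1$-compact groups have this property.

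For $f,g\in\omega^\omega$ we write $f\leq^*g$ if $f(n)\leq g(n)$ for all large $n$. A subset of $\omega^\omega$ is \emph{dominating} if it is cofinal for $\leq^*$. The cardinals $\mathfrak b$ and $\mathfrak d$ are the least sizes of an unbounded and of a dominating set.

\section{The results}\label{Sec:Res}

The main theorem follows from Proposition~\ref{P:adm}, Theorem~\ref{T:index} and Proposition~\ref{P:sharp}.

\begin{theoremm}\label{A}
Let $D=\prod_{i\in I}D_i$, where each $D_i$ contains an $\omega_1$-pseudocompact subgroup of type $G_\delta$ (for instance, each $D_i$ is feathered). Let $G$ be $PD$ or any $\omega_1$-dense subgroup of $PD$. Then:
\begin{enumerate}
\item[\rm(a)] every subgroup of $G$ of index less than $2^{\aleph_1}$ is reflexive;
\item[\rm(b)] if $G$ is nondiscrete, it has a non-reflexive subgroup of index $2^{\aleph_1}$.
\end{enumerate}
\end{theoremm}

The subgroups in (a) are not assumed to be closed or dense. The cases of index $1$ and $2$ already contain Theorems~3, 4, 6 and~8 of \cite{GRT}. One cannot replace ``$\omega_1$-pseudocompact'' by ``pseudocompact'', since $\Sigma\Z_2^{\omega_1}$ is not reflexive by \cite[Theorem~1]{GRT}.

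The product theorem breaks down when direct sums are allowed as factors. To locate the point at which this happens, consider the following statement.
\begin{enumerate}
\item[$(\ast)$] $\omega^\omega$ is the union of an increasing sequence $(\D_\alpha)_{\alpha<\omega_1}$ of non-dominating sets, each closed under pointwise maxima of pairs.
\end{enumerate}
It holds if $\mathfrak d=\aleph_1$: take $\D_\alpha=\{f:f\leq^*g_\alpha\}$ for a $\leq^*$-increasing dominating sequence $(g_\alpha)$. It fails if $\mathfrak b>\aleph_1$: choose for each $\alpha$ a function dominated by no member of $\D_\alpha$, and note that a common bound of these functions lies in no $\D_\alpha$. Thus $(\ast)$ is independent of ZFC. The next result is proved in Section~\ref{Sec:Prod} (see Corollary~\ref{C:sum} and Theorem~\ref{T:ctble}).

\begin{theoremm}\label{B}
Let $E=\bigoplus_{s\in S}H_s$, where each $H_s$ is a nondiscrete group of the form $PD$, with $D$ as in Theorem~\ref{A}. Then $E$ is a reflexive $P$-group, and:
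\begin{enumerate}
\item[\rm(a)] if $S$ is finite, $P(E^\omega)$ is reflexive;
\item[\rm(b)] if $S$ is uncountable, $P(E^\omega)$ is not reflexive;
\item[\rm(c)] if $S$ is countably infinite, $P(E^\omega)$ is reflexive if and only if $(\ast)$ fails.
\end{enumerate}
\end{theoremm}

In particular, the direct sum of $\aleph_1$ copies of $P\Z_2^{\omega_1}$ is a complete counterexample to Question~\ref{Q1}. There are also ZFC counterexamples of character $\aleph_1$ (see Theorem~\ref{T:dense}):

\begin{theoremm}\label{C}
There are reflexive groups $G_n$ with $\Sigma\Z_2^{\omega_1}\subset G_n\subset P\Z_2^{\omega_1}$ such that $P(\prod_nG_n)$ is not reflexive.
\end{theoremm}

Part (a) of the next theorem solves Problem~5 of \cite{GRT} (see Proposition~\ref{P:SL} and Corollary~\ref{C:CH}).

\begin{theoremm}\label{D}
Let $D$ be a product of uncountably many nontrivial discrete groups.
\begin{enumerate}
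\item[\rm(a)] If $L$ is a subgroup of $PD$ with $|L|\leq\aleph_1$, then $\Sigma D+L$ is not reflexive.
\item[\rm(b)] Assume CH and that the factors have cardinality at most $\cont$. A group $G$ with $\Sigma D\subset G\subset PD$ is reflexive if and only if all its Hausdorff quotients of cardinality at most $\cont$ are discrete.
\end{enumerate}
\end{theoremm}

Finally, Section~\ref{Sec:Lin} settles Question~\ref{Q3}. No large cardinals are needed.

\begin{theoremm}\label{E}
The existence of a nondiscrete reflexive Lindel\"of $P$-group implies that there is a Kurepa tree. If ZFC is consistent, the existence of such a group is independent of {\rm ZFC + CH}.
\end{theoremm}

\section{Chains of open subgroups}\label{Sec:Ch}

We begin with an abstract form of Leptin's argument, which will be our test for non-reflexivity.

\begin{lemma}\label{L:test}
Let $G$ be a $P$-group and let $\Psi\subset G^\wedge$ be a set that is not equicontinuous. If $\Psi_x=\{\psi\in\Psi:\psi(x)\neq1\}$ is equicontinuous (for instance, countable) for each $x\in G$, then $G$ is not reflexive.
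\end{lemma}

\begin{proof}
Every $\rho$ in the closure of $\Psi$ in $\T^G$ is a homomorphism. If $\rho(x)\neq1$ for some $x$, then $\rho$ lies in the closure of $\Psi_x$, so it is trivial on an open subgroup. Hence the closure of $\Psi$ is a compact subset of $G^\wedge$, and Theorem~\ref{T:crit} applies.
\end{proof}

\begin{corollary}\label{C:small}
Every Hausdorff quotient of cardinality at most $\aleph_1$ of a reflexive $P$-group is discrete.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:crit} it is enough to show that a nondiscrete $P$-group $G=\{g_\alpha:\alpha<\omega_1\}$ is not reflexive. The subgroups $F_\alpha=\langle g_\beta:\beta<\alpha\rangle$ are countable, hence closed. Each $x\neq0$ belongs to $F_{\alpha+1}\setminus F_\alpha$ for a unique $\alpha$. Choose $\chi_x\in G^\wedge$ trivial on this $F_\alpha$ with $\chi_x(x)\neq1$. These characters separate points, so they are not equicontinuous. If $y\in F_\beta$, then $\chi_x(y)=1$ for all $x\notin F_\beta$. Apply Lemma~\ref{L:test}.
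\end{proof}

\begin{lemma}\label{L:tri}
Let $G$ be a $P$-group, $\B$ a base at $0$ consisting of open subgroups, and $H$ a subgroup of $G$. If $K\subset H^\wedge$ is not equicontinuous, there are a chain $(U_\alpha)$ in $\B$ and characters $\chi_\alpha\in K$ such that $\chi_\alpha$ is nontrivial on $H\cap U_\alpha$ and trivial on $H\cap U_{\alpha+1}$, for each $\alpha<\omega_1$.
\end{lemma}

\begin{proof}
At stage $\alpha$, the $P$-property allows us to choose $U_\alpha\in\B$ such that $U_\alpha\subset U_\beta$ and $H\cap U_\alpha\subset\ker\chi_\beta$ for all $\beta<\alpha$. Some $\chi_\alpha\in K$ is nontrivial on $H\cap U_\alpha$.
\end{proof}

We now isolate the two features of products that our proofs use.

\begin{definition}
Let $\B$ be a base at $0$ of a $P$-group $G$ which consists of open subgroups, contains $G$ and is closed under finite intersections. We call $\B$ \emph{admissible} if:
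\begin{enumerate}
\item[(B1)] every family of at most $\aleph_1$ cosets of members of $\B$ with the finite intersection property has nonempty intersection;
\item[(B2)] for each $V\in\B$ and each chain $(U_\alpha)$ in $\B$, the sequence $(U_\alpha+V)$ is eventually constant.
\end{enumerate}
A $P$-group is \emph{admissible} if it has an admissible base.
\end{definition}

\begin{lemma}\label{L:open}
Every admissible base $\B$ has the following property.
\begin{enumerate}
\item[\rm(B3)] If $(U_\alpha)$ is a chain in $\B$ with intersection $N$ and $V$ is an open subgroup, then $U_\alpha\subset V+N$ for all large $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $V\in\B$. Suppose that $U_\beta+V$ is constant for $\beta\geq\alpha$, and let $u\in U_\alpha$. The coset $u+V$ meets every $U_\beta$, so it meets $N$ by (B1).
\end{proof}

\begin{corollary}\label{C:seq}
A nondiscrete admissible group has continuous characters $\chi_\alpha$, $\alpha<\omega_1$, such that on each open subgroup all but countably many of them are nontrivial.
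\end{corollary}

\begin{proof}
Apply Lemma~\ref{L:tri} with $H=G$ and $K=G^\wedge$. Each $\chi_\alpha$ is trivial on $N=\bigcap_\beta U_\beta$, so it is nontrivial on $V$ as soon as $U_\alpha\subset V+N$.
\end{proof}

\begin{proposition}\label{P:adm}
The following groups are admissible:
\begin{enumerate}
\item[\rm(a)] the $P$-modification of a compact group;
\item[\rm(b)] an $\omega_1$-dense subgroup of an admissible group;
\item[\rm(c)] a $P$-group with an open admissible subgroup;
\item[\rm(d)] the $P$-modification of any product of admissible groups.
\end{enumerate}
Consequently, the groups $G$ in Theorem~\ref{A} are admissible.
\end{proposition}

\begin{proof}
(a) Let $\B$ consist of the closed subgroups of type $G_\delta$ in the compact group $C$. This is a base of $PC$ at $0$, and (B1) holds by compactness. For $V\in\B$ the group $C/V$ is compact and metrizable. The images of the members of a chain form a decreasing $\omega_1$-sequence of closed subsets of $C/V$, which must be eventually constant. This gives (B2).

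(b) Let $H$ be $\omega_1$-dense in a group with an admissible base $\B$, and consider $\{H\cap U:U\in\B\}$. Condition (B1) follows from $\omega_1$-density. Since $U$ is the closure of $H\cap U$, every chain in the new base is the trace of a chain in $\B$. So (B2) follows from the equality
\[
(H\cap U)+(H\cap V)=H\cap(U+V).
\]
To check it, write $h\in H\cap(U+V)$ as $u+v$ and pick $u'\in H$ in $u+(U\cap V)$. Then $u'\in H\cap U$ and $h-u'\in H\cap V$.

(c) Add the whole group to an admissible base of the open subgroup $G_0$. Cosets of subgroups of $G_0$ with the finite intersection property lie in one coset of $G_0$, so (B1) follows by translation. Condition (B2) is clear.

(d) Let $\B_i$ be an admissible base of $G_i$. Take all boxes $\prod_iU_i$ with $U_i\in\B_i$ and $U_i=G_i$ for all but countably many $i$. Condition (B1) is verified in each coordinate. If $V=\prod_iV_i$, only the countably many coordinates with $V_i\neq G_i$ matter in (B2), and in each of them the sequence stabilizes at a countable ordinal.

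Now let $D$ be as in Theorem~\ref{A}. An $\omega_1$-dense subgroup of a compact group $C$ is also $\omega_1$-dense in $PC$, and subgroups of type $G_\delta$ in $D_i$ are open in $PD_i$. Thus $PD_i$ is admissible by (a)--(c). Since $PD=P(\prod_iPD_i)$, it remains to apply (d) and (b).
\end{proof}

\section{Reflexive subgroups}\label{Sec:Sub}

In the next two lemmas $\B$ is an admissible base of a $P$-group $G$.

\begin{lemma}\label{L:closure}
Let $N$ be the intersection of a chain $(U_\alpha)$ in $\B$, and let $F$ be a subgroup of $N$ with $|N/F|<2^{\aleph_1}$. Then $N\cap V_0\subset\overline F$ for some $V_0\in\B$.
\end{lemma}

\begin{proof}
Otherwise we can choose recursively a chain $(W_\alpha)$ in $\B$ and elements $n_\alpha\in N\cap W_\alpha$ with $n_\alpha\notin F+W_{\alpha+1}$. For $A\subset\omega_1$ we define elements $y^A_\alpha\in N$, $\alpha\leq\omega_1$, such that $y^A_\beta\in y^A_\alpha+W_\alpha$ whenever $\alpha<\beta$.

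Start with $y^A_0=0$. Put $y^A_{\alpha+1}=y^A_\alpha+n_\alpha$ if $\alpha\in A$, and $y^A_{\alpha+1}=y^A_\alpha$ otherwise. At a limit $\lambda\leq\omega_1$, the cosets $y^A_\alpha+W_\alpha$ with $\alpha<\lambda$, together with all the groups $U_\beta$, have the finite intersection property. By (B1) we can take $y^A_\lambda$ in their intersection. We make this choice depend only on $A\cap\lambda$.

If $A\neq B$ and $\alpha$ is the least ordinal at which they differ, then $y^A_\alpha=y^B_\alpha$. Therefore $y^A_{\omega_1}-y^B_{\omega_1}\in\pm n_\alpha+W_{\alpha+1}$, and this difference is not in $F$. Hence $|N/F|\geq2^{\aleph_1}$, a contradiction.
\end{proof}

Consider the three closed half-circles
\[
\T_j=\{z\in\T:\re(ze^{-2\pi ij/3})\geq0\},\qquad j=0,1,2.
\]
They have no common point. Indeed, the three real parts add up to $0$ and cannot all vanish. On the other hand, each coset of a nontrivial subgroup of $\T$ meets every $\T_j$, because it is either dense or a finite set with sum $0$. The following recursion is modelled on the proof of \cite[Proposition~6.2]{GRT}.

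\begin{lemma}\label{L:hump}
Let $(W_\alpha)$ be a chain in $\B$ and $\gamma<\omega_1$. Suppose that for $\gamma\leq\alpha<\omega_1$ the character $\chi_\alpha\in G^\wedge$ is nontrivial on $W_\alpha$ and trivial on $W_{\alpha+1}$. Then for every $f\colon\omega_1\to\{0,1,2\}$ there is $x\in W_\gamma$ such that $\chi_\alpha(x)\in\T_{f(\alpha)}$ for all $\alpha\geq\gamma$.
\end{lemma}

\begin{proof}
Put $y_\gamma=0$. Given $y_\alpha$, choose $y_{\alpha+1}\in y_\alpha+W_\alpha$ with $\chi_\alpha(y_{\alpha+1})\in\T_{f(\alpha)}$. At a limit $\lambda$ with $\gamma<\lambda\leq\omega_1$, use (B1) to choose $y_\lambda\in\bigcap_{\gamma\leq\alpha<\lambda}(y_\alpha+W_\alpha)$. The element $x=y_{\omega_1}$ lies in $W_\gamma$ and in each $y_{\alpha+1}+W_{\alpha+1}$, so $\chi_\alpha(x)=\chi_\alpha(y_{\alpha+1})$.
\end{proof}

\begin{theorem}\label{T:index}
Let $H$ be a subgroup of an admissible group $G$. If $|G/H|<2^{\aleph_1}$, then $H$ is reflexive.
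\end{theorem}

\begin{proof}
Suppose that a compact set $K\subset H^\wedge$ is not equicontinuous. Fix an admissible base $\B$ of $G$ and take $U_\alpha$ and $\chi_\alpha$ as in Lemma~\ref{L:tri}. Since $\T$ is divisible, $\chi_\alpha$ extends to a character of $G$ that is trivial on $U_{\alpha+1}$. We denote the extension by $\chi_\alpha$ as well. All these characters are trivial on $N=\bigcap_\alpha U_\alpha$.

The index of $H\cap N$ in $N$ is less than $2^{\aleph_1}$, so Lemma~\ref{L:closure} provides $V_0\in\B$ with
\begin{equation}\label{eq:V0}
N\cap V_0\subset\overline{H\cap N}.
\end{equation}
Put $W_\alpha=U_\alpha\cap V_0$. By (B3) there is $\alpha_0$ with $U_{\alpha_0}\subset V_0+N$. For $\alpha\geq\alpha_0$ we then have $U_\alpha=W_\alpha+N$, so $\chi_\alpha$ is nontrivial on $W_\alpha$ and trivial on $W_{\alpha+1}$.

For an ultrafilter $p$ on $\omega_1$, let $\rho_p\colon G\to\T$ be the pointwise limit of the $\chi_\alpha$ along $p$.
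\smallskip

\textbf{Claim.} For every $p$ there is $\gamma\geq\alpha_0$ such that $\rho_p$ is trivial on $H\cap W_\gamma$.
\smallskip

\textit{Proof of the Claim.} The homomorphism $\rho_p$ is trivial on $N$. Its restriction to $H$ belongs to the compact set $K$, so $\rho_p$ is trivial on $H\cap V$ for some open subgroup $V$ of $G$. By (B3) for the chain $(W_\alpha)$ and by \eqref{eq:V0}, there is $\gamma\geq\alpha_0$ such that
\[
W_\gamma\subset V+(N\cap V_0)\subset V+(H\cap N).
\]
If $h\in H\cap W_\gamma$ is written as $v+n$ with $v\in V$ and $n\in H\cap N$, then $v\in H\cap V$. Hence $\rho_p(h)=1$, and the Claim is proved.
\smallskip

We now construct an ultrafilter for which the Claim fails. By the Hewitt--Marczewski--Pondiczery theorem \cite[2.3.15]{Eng}, the product of $2^{\aleph_1}$ copies of $\{0,1,2\}$ has a dense subset of size at most $\aleph_1$. List it as $(d_\alpha)_{\alpha<\omega_1}$, repeating each point uncountably often, and put $f_\xi(\alpha)=d_\alpha(\xi)$ for $\xi<2^{\aleph_1}$. Any finitely many of the functions $f_\xi$ then take arbitrarily prescribed values simultaneously on an uncountable set.

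For $\alpha_0\leq\gamma<\omega_1$ and $\xi<2^{\aleph_1}$, Lemma~\ref{L:hump} gives $x_{\gamma,\xi}\in W_\gamma$ with
\[
\chi_\alpha(x_{\gamma,\xi})\in\T_{f_\xi(\alpha)}\quad\text{for all }\alpha\geq\gamma.
\]
Since $|G/H|<2^{\aleph_1}$, for each $\gamma$ some coset of $H$ contains $x_{\gamma,\xi}$ for uncountably many $\xi$. By recursion on $\gamma$ we can therefore choose indices $\xi(\gamma,j)$, $j=0,1,2$, with no index used twice, such that for each $\gamma$ the three elements $z_{\gamma,j}=x_{\gamma,\xi(\gamma,j)}$ lie in one coset of $H$. The sets
\[
\{\alpha\geq\gamma:f_{\xi(\gamma,j)}(\alpha)=j\},\qquad \alpha_0\leq\gamma<\omega_1,\quad j=0,1,2,
\]
have the finite intersection property. Let $p$ be an ultrafilter containing them. As $\T_j$ is closed, $\rho_p(z_{\gamma,j})\in\T_j$ for all $\gamma$ and $j$.

Take $\gamma$ as in the Claim. The elements $z_{\gamma,0},z_{\gamma,1},z_{\gamma,2}$ are congruent modulo $H\cap W_\gamma$, so $\rho_p$ takes the same value at all three. This value lies in $\T_0\cap\T_1\cap\T_2=\emptyset$, which is absurd. Thus $H$ is reflexive by Theorem~\ref{T:crit}.
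\end{proof}

The bound cannot be improved in any nondiscrete admissible group.

\begin{proposition}\label{P:sharp}
Every nondiscrete admissible group $G$ has a non-reflexive subgroup of index $2^{\aleph_1}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{L:tri} to $K=G^\wedge$ and an admissible base, and choose $u_\alpha\in U_\alpha$ with $\chi_\alpha(u_\alpha)\neq1$. Put
\[
M=\bigcap_{\alpha<\omega_1}\ker\chi_\alpha,\qquad H=M+\langle u_\alpha:\alpha<\omega_1\rangle.
\]
Then $M$ is closed and contains $N=\bigcap_\alpha U_\alpha$. Moreover, $|H/M|\leq\aleph_1$ and $|G/H|\leq|\T^{\omega_1}|=2^{\aleph_1}$.

Let $V$ be an open subgroup of $G$. By (B3), some $u_\alpha$ equals $v+n$ with $v\in V$ and $n\in N$. Then $v\in(H\cap V)\setminus M$. Thus $H/M$ is nondiscrete, and $H$ is not reflexive by Corollary~\ref{C:small}. Its index is exactly $2^{\aleph_1}$ by Theorem~\ref{T:index}.
\end{proof}

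This completes the proof of Theorem~\ref{A}. We turn to Theorem~\ref{D}.

\begin{proposition}\label{P:SL}
Let $D=\prod_{i\in I}D_i$ be a product of uncountably many nontrivial discrete groups, and let $L$ be a subgroup of $PD$ with $|L|\leq\aleph_1$. Then $\Sigma D+L$ is not reflexive.
\end{proposition}

\begin{proof}
Write $L$ as an increasing union of countable subgroups $L_\alpha$, $\alpha<\omega_1$, and choose pairwise disjoint countably infinite sets $J_\alpha\subset I$. The discrete group $PD_{J_\alpha}$ is uncountable, so it has a nontrivial character that is trivial on the projection of $L_\alpha$. Let $\chi_\alpha$ be the composition of this character with the projection of $\Sigma D+L$ onto $PD_{J_\alpha}$.

At each element of $\Sigma D+L$ all but countably many $\chi_\alpha$ equal $1$. Each open subgroup contains all elements supported in $J_\alpha$ for all but countably many $\alpha$, so the $\chi_\alpha$ are not equicontinuous. Apply Lemma~\ref{L:test}.
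\end{proof}

Under a size restriction, Corollary~\ref{C:small} has a converse.

\begin{proposition}\label{P:char}
Let $G$ be a $P$-group whose open subgroups have index at most $\aleph_1$, and suppose that some base of open subgroups satisfies {\rm(B3)}. Then $G$ is reflexive if and only if all its Hausdorff quotients of cardinality at most $\aleph_1$ are discrete.
\end{proposition}

\begin{proof}
Necessity is Corollary~\ref{C:small}. Suppose that a compact set $K\subset G^\wedge$ is not equicontinuous, and take $U_\alpha$ and $\chi_\alpha$ as in Lemma~\ref{L:tri}. The closed subgroup $M=\bigcap_\alpha\ker\chi_\alpha$ contains $N=\bigcap_\alpha U_\alpha$ but contains no $U_\alpha$. By (B3) it is not open. We show that $|G/M|\leq\aleph_1$.

Let $K_0$ be the closure of $\{\chi_\alpha:\alpha<\omega_1\}$ in $K$. Each $\rho\in K_0$ is trivial on $N$ and on an open subgroup, hence on some $U_\alpha$. Take a set $A\subset G$ of size at most $\aleph_1$ meeting every coset of every $U_\alpha$. Restriction to $A$ is injective on $K_0$, so it embeds the compact space $K_0$ in $\T^A$. Write $A$ as an increasing union of countable sets $A_\alpha$, $\alpha<\omega_1$, and consider the subgroups
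\[
F_\alpha=\{x\in G:\rho(x)=\rho'(x)\text{ whenever }\rho,\rho'\in K_0\text{ agree on }A_\alpha\}.
\]
By the Stone--Weierstrass theorem, every continuous complex function on a compact subset of $\T^A$ depends on countably many coordinates. Hence $G=\bigcup_\alpha F_\alpha$.

Let $X_\alpha$ be the image of $K_0$ in the metrizable space $\T^{A_\alpha}$. Choose countably many members of $K_0$ whose images are dense in $X_\alpha$, and let $V_\alpha$ be the intersection of their kernels, an open subgroup. For $x\in F_\alpha\cap V_\alpha$, the function $\rho\mapsto\rho(x)$ induces a continuous function on $X_\alpha$ that equals $1$ on a dense set. Therefore $F_\alpha\cap V_\alpha\subset M$. It follows that $|(F_\alpha+M)/M|\leq|G/V_\alpha|\leq\aleph_1$ for each $\alpha$, whence $|G/M|\leq\aleph_1$.
\end{proof}

\begin{corollary}\label{C:CH}
Assume CH. Let $D$ be a product of nontrivial discrete groups of cardinality at most $\cont$. Then the criterion of Proposition~\ref{P:char} applies to every group $G$ with $\Sigma D\subset G\subset PD$.
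\end{corollary}

\begin{proof}
The subgroups $G\cap U(J)$, with $J$ countable, form a base and have index at most $\cont=\aleph_1$. A chain in this base corresponds to an increasing sequence $(J_\alpha)$; let $J_\infty$ be its union. Given a countable $J$, take $\alpha$ with $J\cap J_\infty\subset J_\alpha$. For $x\in G\cap U(J_\alpha)$, let $y\in\Sigma D$ agree with $x$ on $J$ and vanish elsewhere. Then $y\in G\cap U(J_\infty)$ and $x-y\in G\cap U(J)$. This proves (B3).
\end{proof}

\section{Non-reflexive products}\label{Sec:Prod}

A direct sum $E=\bigoplus_{s\in S}H_s$ of $P$-groups is a $P$-group, and the subgroups $(\bigoplus_sV_s)^\omega$, with $V_s$ an open subgroup of $H_s$, form a base of $P(E^\omega)$ at $0$. If all $H_s$ are complete, so is $E$, being closed in their box product.

If all $H_s$ are reflexive, so is $E$. This case of Kaplan's theorem \cite{Kap} is immediate from Theorem~\ref{T:crit}: a compact subset of $E^\wedge$ is trivial on an open subgroup $V_s$ of each $H_s$, hence on $\bigoplus_sV_s$.

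We write the elements of $E^\omega$ as $x=(x_n)_{n\in\omega}$, with $x_n\in E$.

\begin{theorem}\label{T:sum}
Let $\lambda$ be an infinite cardinal and $E=\bigoplus_{s\in S}H_s$, where $|S|\geq\lambda$. Suppose that each $H_s$ is a $P$-group with a set of at most $\lambda$ continuous characters that is not equicontinuous. Then $P(E^\omega)$ is not reflexive.
\end{theorem}

\begin{proof}
We may assume that $S$ contains the set $\lambda^{<\omega}$ of finite sequences in $\lambda$. Let $\{\chi_{s,\alpha}:\alpha<\lambda\}\subset H_s^\wedge$ fail to be equicontinuous, and fix a free ultrafilter $p$ on $\omega$. For $\eta\in\lambda^\omega$ define a homomorphism $\psi_\eta\colon E^\omega\to\T$ by
\[
\psi_\eta(x)=\lim_{n\to p}\chi_{\eta|n,\,\eta(n)}\bigl(x_n(\eta|n)\bigr),
\]
where $\eta|n=(\eta(0),\dots,\eta(n-1))$.

If $\Lambda\subset\lambda$ is countable, then all $\psi_\eta$ with $\eta\in\Lambda^\omega$ are trivial on $(\bigoplus_sV_s)^\omega$, where $V_s=\bigcap_{\alpha\in\Lambda}\ker\chi_{s,\alpha}$. So these characters form an equicontinuous set. In particular, every $\psi_\eta$ is continuous on $P(E^\omega)$.

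Given $x\in E^\omega$, the set $T=\lambda^{<\omega}\cap\bigcup_n\supp(x_n)$ is countable, and so is the set $\Lambda$ of all entries of members of $T$. If $\psi_\eta(x)\neq1$, then $\eta|n\in T$ for infinitely many $n$, whence $\eta\in\Lambda^\omega$. Thus $\{\psi_\eta:\psi_\eta(x)\neq1\}$ is equicontinuous.

Finally, let open subgroups $V_s\subset H_s$ be given. Define $\eta$ recursively so that $\chi_{\eta|n,\eta(n)}$ is nontrivial on $V_{\eta|n}$ for each $n$. Choose $y_n\in V_{\eta|n}$ at which this character has nonpositive real part, and let $x_n$ have the value $y_n$ at $\eta|n$ and $0$ elsewhere. Then $x\in(\bigoplus_sV_s)^\omega$ and $\re\psi_\eta(x)\leq0$. Hence the family of all $\psi_\eta$ is not equicontinuous, and Lemma~\ref{L:test} applies.
\end{proof}

So \emph{every} nondiscrete reflexive $P$-group $H$ produces a counterexample to Question~\ref{Q1}, namely the direct sum of $|H^\wedge|$ copies of $H$. For admissible groups $\aleph_1$ summands suffice.

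\begin{corollary}\label{C:sum}
Let $E=\bigoplus_{s\in S}H_s$, with each $H_s$ nondiscrete and admissible. Then $E$ is reflexive. The group $P(E^\omega)$ is reflexive if $S$ is finite, and is not reflexive if $S$ is uncountable.
\end{corollary}

\begin{proof}
Admissible groups are reflexive by Theorem~\ref{T:index}, so $E$ is reflexive. For finite $S$ the group $P(E^\omega)$ is admissible by Proposition~\ref{P:adm}(d). For uncountable $S$ apply Corollary~\ref{C:seq} and Theorem~\ref{T:sum} with $\lambda=\aleph_1$.
\end{proof}

The remaining case of Theorem~\ref{B} depends only on the combinatorics of $\omega^\omega$.

\begin{theorem}\label{T:ctble}
Let $E=\bigoplus_{k\in\omega}H_k$, with each $H_k$ nondiscrete and admissible. Then $P(E^\omega)$ is non-reflexive if and only if $(\ast)$ holds.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Let $(\D_\alpha)$ witness $(\ast)$, and choose $g_\alpha\in\omega^\omega$ dominated by no member of $\D_\alpha$. The sets $\{n:g_\alpha(n)>f(n)\}$, $f\in\D_\alpha$, are infinite and closed under finite intersections. So they belong to an ultrafilter $p_\alpha$ on $\omega$. Take characters $\chi_{k,\alpha}\in H_k^\wedge$ as in Corollary~\ref{C:seq}, and put
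\[
\psi_\alpha(x)=\lim_{n\to p_\alpha}\chi_{g_\alpha(n),\,\alpha}\bigl(x_n(g_\alpha(n))\bigr).
\]
This character is trivial on $(\bigoplus_k\ker\chi_{k,\alpha})^\omega$, so it is continuous.

Given $x$, choose $f$ with $\supp(x_n)\subset[0,f(n)]$ for all $n$. For all large $\alpha$ we have $f\in\D_\alpha$, and then $\psi_\alpha(x)=1$. Given open subgroups $V_k\subset H_k$, there is $\alpha$ such that $\chi_{k,\alpha}$ is nontrivial on $V_k$ for every $k$. As in the proof of Theorem~\ref{T:sum}, $\psi_\alpha$ is then nontrivial on $(\bigoplus_kV_k)^\omega$. Apply Lemma~\ref{L:test}.

\emph{Necessity.} Regard $H=P(E^\omega)$ as a topological subgroup of $\Pi=P(\prod_{n,k}H_k)$, and let $\B$ be the admissible base of $\Pi$ formed by boxes, as in Proposition~\ref{P:adm}(d). Then $H$ is the union of the subproducts
\[
G_f=\{x\in\Pi:x(n,k)=0\text{ whenever }k\geq f(n)\},\qquad f\in\omega^\omega.
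\]
The trace of $\B$ on $G_f$ is an admissible base, so $G_f$ is reflexive.

Let $K\subset H^\wedge$ be compact and not equicontinuous. Take $U_\alpha\in\B$ and $\chi_\alpha\in K$ as in Lemma~\ref{L:tri}, put $N=\bigcap_\alpha U_\alpha$, and define
\[
\D_\alpha=\{f\in\omega^\omega:\text{every }\chi_\beta\text{ is trivial on }G_f\cap U_\alpha\}.
\]
These sets increase with $\alpha$ and are closed downwards in the pointwise order. They are closed under maxima, because $G_{\max(f,g)}\cap U=(G_f\cap U)+(G_g\cap U)$ for every box $U$.

They also cover $\omega^\omega$. Indeed, since $G_f$ is reflexive, $K$ is trivial on an open subgroup $V$ of $G_f$. By (B3), $G_f\cap U_\alpha\subset V+(G_f\cap N)$ for some $\alpha$, and then $f\in\D_\alpha$.

Choose $\alpha_0$ such that $\D_{\alpha_0}$ contains the countably many functions with finite support. For $\alpha\geq\alpha_0$ the set $\D_\alpha$ is closed downwards under $\leq^*$. It is not all of $\omega^\omega$, since $\chi_\alpha$ is nontrivial on $H\cap U_\alpha$. Hence it is not dominating, and $(\D_\alpha)_{\alpha\geq\alpha_0}$ witnesses $(\ast)$.
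\end{proof}

For Theorem~\ref{C} we need suitable ideals on $\omega_1$. Condition (i) below is an uncountable analogue of the groupwise density of Blass and Laflamme \cite{BL}. The use of decreasing ordinals in (ii) is inspired by the Balcar--Vop\v enka theorem \cite{BV} that the algebra of subsets of $\omega_1$ modulo countable sets is not $\omega$-distributive.

\begin{lemma}\label{L:ideals}
There are ideals $\I_n$, $n\geq1$, on $\omega_1$ that contain the countable sets and satisfy:
\begin{enumerate}
\item[\rm(i)] for each $n$, every uncountable family of pairwise disjoint nonempty countable subsets of $\omega_1$ has an uncountable subfamily whose union is in $\I_n$;
\item[\rm(ii)] if $A_n\in\I_n$ for each $n$, then only countably many ordinals belong to $A_n$ for infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X\subset^*Y$ if $X\setminus Y$ is countable, and let $X'$ be the set of limit points of $X$ in $\omega_1$. We define closed unbounded sets $C_\gamma\subset\omega_1$ recursively. If there is an uncountable $X$ with $X\subset^*C_\beta$ for all $\beta<\gamma$, put $C_\gamma=\{0\}\cup X'$. Then $C_\gamma\subset^*C_\beta$ for all $\beta<\gamma$, and $C_\gamma\neq C_\beta$ since $X\setminus X'$ is uncountable. So the recursion stops at some ordinal $\theta$, which must be a limit. No uncountable set is almost contained in all $C_\gamma$, $\gamma<\theta$.

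Put $d_\gamma(\alpha)=\max(C_\gamma\cap[0,\alpha])$. The function $d_\gamma$ is nondecreasing and unbounded. If $\beta<\gamma$, then $d_\gamma(\alpha)\leq d_\beta(\alpha)$ for all large $\alpha$. Call a set $A$ \emph{$\gamma$-low} if, for each $\beta<\gamma$, we have $d_\gamma(\alpha)<d_\beta(\alpha)$ for all but countably many $\alpha\in A$. Subsets of $\gamma$-low sets are $\gamma$-low, and so are all countable sets. Let $\I_n$ consist of the finite unions of sets that are $\gamma$-low for at least $n$ values of $\gamma$.

To prove (ii), write $A_n$ as a finite union of sets $A_{n,k}$, where $A_{n,k}$ is $\gamma$-low for each $\gamma$ in an $n$-element set $\Gamma_{n,k}$. The union $\Gamma$ of all $\Gamma_{n,k}$ is countable. Hence there is a countable set $Z$ such that
\[
d_\gamma(\alpha)<d_\beta(\alpha)\quad\text{whenever }\alpha\in A_{n,k}\setminus Z,\ \gamma\in\Gamma_{n,k},\ \beta\in\Gamma,\ \beta<\gamma.
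\]
Suppose that $\alpha\notin Z$ lies in infinitely many $A_n$. Then $\bigcup\{\Gamma_{n,k}:\alpha\in A_{n,k}\}$ is infinite, so it contains a sequence $\gamma_0<\gamma_1<\cdots$. This gives $d_{\gamma_0}(\alpha)>d_{\gamma_1}(\alpha)>\cdots$, which is impossible.

To prove (i), pass first to a subfamily $(B_\xi)_{\xi<\omega_1}$ with $\sup B_\xi<\min B_\eta$ for $\xi<\eta$. It suffices to show that for every such family and every $\gamma_0<\theta$ there are $\gamma>\gamma_0$ and an uncountable subfamily whose union is $\gamma$-low, since this step can be applied $n$ times.

Let $Y=\{\min B_\xi:\xi<\omega_1\}$ and choose $\beta\geq\gamma_0$ with $Y'\not\subset^*C_\beta$. Then $d_\beta$ is constant on each of uncountably many sets $B_\xi$. Otherwise $C_\beta$ would meet $(\min B_\xi,\sup B_\xi]$ for all large $\xi$, which would give $Y'\subset^*C_\beta$. Keep only these sets $B_\xi$, and let $X\subset C_\beta$ be the uncountable set of values that $d_\beta$ takes on them.

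Let $\gamma$ be the least ordinal with $X\not\subset^*C_\gamma$; then $\gamma>\beta$. Let $A$ be the union of the uncountably many remaining sets $B_\xi$ on which the value of $d_\beta$ is outside $C_\gamma$. For all large $\alpha\in A$ we have $d_\gamma(\alpha)<d_\beta(\alpha)$. If $\varepsilon<\gamma$, then $X\subset^*C_\varepsilon$, so $d_\beta(\alpha)\leq d_\varepsilon(\alpha)$ for all large $\alpha\in A$. Therefore $A$ is $\gamma$-low.
\end{proof}

\begin{theorem}\label{T:dense}
The subgroups $G_n=\{x:\supp(x)\in\I_n\}$ of $P\Z_2^{\omega_1}$ are reflexive, but $P(\prod_{n\geq1}G_n)$ is not.
\end{theorem}

\begin{proof}
Each $G_n$ contains the dense subgroup $\Sigma=\Sigma\Z_2^{\omega_1}$. Suppose that a compact set $K\subset G_n^\wedge$ is not equicontinuous. For each countable $J$, some member of $K$ is nontrivial on $G_n\cap U(J)$, hence on $\Sigma\cap U(J)$. So we can choose $x_\xi\in\Sigma$ with pairwise disjoint supports and $\chi_\xi\in K$ such that $\chi_\xi(x_\xi)\neq1$, for $\xi<\omega_1$. By (i) of Lemma~\ref{L:ideals}, some $A\in\I_n$ contains uncountably many of these supports.

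The subgroup $P\Z_2^A$ of $G_n$ is reflexive, so $K$ is trivial on one of its open subgroups. But every such open subgroup contains some $x_\xi$. This contradiction shows that $G_n$ is reflexive.

Fix a free ultrafilter $p$ on the positive integers. For $\alpha<\omega_1$ define a continuous character of $P(\prod_nG_n)$ by
\[
\psi_\alpha(x)=\lim_{n\to p}(-1)^{x_n(\alpha)}.
\]
By (ii), for each $x$ only countably many $\psi_\alpha(x)$ differ from $1$. Let $e_\alpha\in\Sigma$ have support $\{\alpha\}$. Each open subgroup of the product contains $(e_\alpha,e_\alpha,\dots)$ for all large $\alpha$, and $\psi_\alpha$ equals $-1$ at this element. Apply Lemma~\ref{L:test}.
\end{proof}

\section{Lindel\"of $P$-groups}\label{Sec:Lin}

Let $G$ be a Lindel\"of $P$-group. Its open subgroups have countable index. If $(U_\alpha)$ is a chain of open subgroups with intersection $N$ and $V$ is an open subgroup, then the complements of the $U_\alpha$ cover the closed set $G\setminus(V+N)$. Passing to a countable subcover, we obtain (B3). Proposition~\ref{P:char} therefore gives:

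\begin{corollary}\label{C:Lin}
A Lindel\"of $P$-group is reflexive if and only if all its closed subgroups of index at most $\aleph_1$ are open.
\end{corollary}

The link between large Lindel\"of $P$-spaces and Kurepa trees is due to Juh\'asz and Weiss \cite{JW}; see also \cite{KT}. The forcing in the next proof is a version for groups of Stewart's forcing for a Kurepa tree (see \cite{Jech}). We refer to \cite{Kun} for the standard facts on forcing.

\begin{theorem}\label{T:yes}
Assume CH. There is a countably closed forcing with the $\aleph_2$-chain condition that adds a nondiscrete reflexive Lindel\"of $P$-group.
\end{theorem}

\begin{proof}
For $a\subset\omega_2$, let $B(a)$ be the boolean group with basis $\{e_\xi:\xi\in a\}$, and put $B=B(\omega_2)$. A \emph{condition} is a triple $p=(a_p,\delta_p,(U^p_\alpha)_{\alpha<\delta_p})$, where $a_p\subset\omega_2$ is countable, $\delta_p<\omega_1$, and the $U^p_\alpha$ are subgroups of $B(a_p)$ with $U^p_\beta\subset U^p_\alpha$ for $\alpha<\beta$. We put $q\leq p$ if $a_p\subset a_q$, $\delta_p\leq\delta_q$ and, for all $\alpha<\delta_p$,
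\[
U^q_\alpha\cap B(a_p)=U^p_\alpha\quad\text{and}\quad B(a_q)=B(a_p)+U^q_\alpha.
\]
These two equalities say that the inclusion induces an isomorphism of $B(a_p)/U^p_\alpha$ onto $B(a_q)/U^q_\alpha$.

The coordinatewise union of a decreasing $\omega$-sequence of conditions is a lower bound for it, so the forcing is countably closed. We can increase $\delta_p$ by appending trivial subgroups. We can add a new index $\xi$ to $a_p$ by adjoining $e_\xi$ to every $U^p_\alpha$. The following amalgamation rule is immediate from the description of the order by isomorphisms.
\begin{enumerate}
\item[(A)] Let $\delta_p\leq\delta_q$, and let $\pi\colon B(a_p\cup a_q)\to B(a_q)$ be a homomorphism that fixes $B(a_q)$ pointwise and induces isomorphisms $B(a_p)/U^p_\alpha\to B(a_q)/U^q_\alpha$ for all $\alpha<\delta_p$. Then
\[
r=\bigl(a_p\cup a_q,\ \delta_q,\ (\pi^{-1}(U^q_\alpha))_{\alpha<\delta_q}\bigr)
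\]
extends both $p$ and $q$.
\end{enumerate}

By CH and the $\Delta$-system lemma, any family of $\aleph_2$ conditions $p_\xi$ has a subfamily of size $\aleph_2$ with the following properties. The sets $a_\xi=a_{p_\xi}$ form a $\Delta$-system with a root $R$. All $\delta_{p_\xi}$ equal the same ordinal $\delta$. For all $\xi,\eta$ there is a bijection $a_\xi\to a_\eta$ fixing $R$ pointwise such that the induced isomorphism $h_{\xi\eta}\colon B(a_\xi)\to B(a_\eta)$ carries $U^{p_\xi}_\alpha$ onto $U^{p_\eta}_\alpha$ for each $\alpha<\delta$. We call such a subfamily \emph{uniform}. Its members are pairwise compatible by (A). So the forcing has the $\aleph_2$-chain condition, and it preserves cardinals and CH.

Given a generic filter, let $U_\alpha$ be the union of the groups $U^p_\alpha$ over its members $p$ with $\alpha<\delta_p$. For each such $p$,
\begin{equation}\label{eq:gen}
U_\alpha\cap B(a_p)=U^p_\alpha\quad\text{and}\quad B=B(a_p)+U_\alpha.
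\end{equation}
The $U_\alpha$ form a chain of subgroups of countable index in $B$. Their intersection is trivial, since trivial subgroups can be appended to any condition. Taking them as a base at $0$ makes $B$ a nondiscrete Hausdorff $P$-group.
\smallskip

\textbf{Claim 1.} The group $B$ is Lindel\"of.
\smallskip

\textit{Proof of Claim~1.} Let $p_0$ force that $\dot{\mathcal W}$ is an open cover of $B$. By countable closure there are $p_0\geq p_1\geq\cdots$ with the following property: for each $x\in B(a_{p_n})$ there is $\beta<\delta_{p_{n+1}}$ such that $p_{n+1}$ forces $x+U_\beta$ to lie in a member of $\dot{\mathcal W}$. Let $p$ be the union of this sequence, and let $q$ be obtained from $p$ by appending the trivial subgroup at level $\delta_p$. Then $q$ forces that each coset $x+U_{\delta_p}$, $x\in B(a_p)$, lies in a member of $\dot{\mathcal W}$. By \eqref{eq:gen}, $q$ also forces that these countably many cosets cover $B$.
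\smallskip

\textbf{Claim 2.} If $X\subset\omega_2$ has size $\aleph_2$, then the closure of $\{e_\xi:\xi\in X\}$ has nonempty interior.
\smallskip

\textit{Proof of Claim~2.} Let $p$ force that $\dot X\subset\omega_2$ has size $\aleph_2$. For $\aleph_2$ many $\xi$ there is $p_\xi\leq p$ that forces $\xi\in\dot X$ and has $\xi\in a_\xi$. Pass to a uniform subfamily in which, in addition, $\xi\notin R$ and $h_{\xi\eta}(e_\xi)=e_\eta$. Fix an index $\eta$ of this subfamily. We show that $p_\eta$ forces $e_\eta+U_\delta$ to lie in the closure of $\{e_\xi:\xi\in\dot X\}$.

Let $\beta<\omega_1$, and let $q\leq p_\eta$ force that $y\in e_\eta+U_\delta$. We may assume that $y\in B(a_q)$ and $\delta_q>\max(\beta,\delta)$. Then $y-e_\eta\in U^q_\delta$. Choose $\xi$ in the subfamily with $a_\xi\cap a_q=R$. Let $\pi\colon B(a_\xi\cup a_q)\to B(a_q)$ fix $B(a_q)$ pointwise, send $e_\xi$ to $y$, and agree with $h_{\xi\eta}$ on the other basis elements of $B(a_\xi)$.

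On $B(a_\xi)$ the maps $\pi$ and $h_{\xi\eta}$ are congruent modulo $U^q_\delta$, hence modulo $U^q_\alpha$ for all $\alpha<\delta$. Since $q\leq p_\eta$, rule (A) applies to $p_\xi$, $q$ and $\pi$. The resulting condition forces $\xi\in\dot X$. It also forces $e_\xi\in y+U_\beta$, because $e_\xi-y\in\ker\pi$. This proves Claim~2.
\smallskip

Let $M$ be a closed subgroup of $B$ of index at most $\aleph_1$. Some coset of $M$ contains $\aleph_2$ of the elements $e_\xi$, so $M$ is open by Claim~2. Hence $B$ is reflexive by Corollary~\ref{C:Lin}.
\end{proof}

For the opposite direction we use two classical results. By Silver's lemma \cite[Chapter~VIII]{Kun}, countably closed forcing adds no cofinal branch to a tree of height $\omega_1$ with countable levels. By a theorem of Baumgartner \cite[Section~4]{Bau}, under CH a countable support iteration has the $\aleph_2$-chain condition if each iterand is forced to have the following two properties: it is a union of $\aleph_1$ sets of pairwise compatible conditions, and its compatible pairs and decreasing $\omega$-sequences have greatest lower bounds.

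\begin{theorem}\label{T:no}
If there is no Kurepa tree, then every reflexive Lindel\"of $P$-group is discrete. The same conclusion holds, together with CH, in a forcing extension of any model of GCH.
\end{theorem}

\begin{proof}
By a \emph{tower} we mean an inverse system of countable discrete groups indexed by $\omega_1$. Its limit is a $P$-group, and the elements of the limit are the cofinal branches of a tree of height $\omega_1$ with countable levels.

Let $H$ be a nondiscrete reflexive Lindel\"of $P$-group. Take a strictly decreasing chain $(V_\alpha)$ of open subgroups of $H$, with intersection $N$. By (B3), the groups $V_\alpha/N$ form a base of $H/N$. The natural map $H/N\to\varprojlim H/V_\alpha$ is onto, because a decreasing $\omega_1$-sequence of nonempty closed subsets of a Lindel\"of space has nonempty intersection. So some tower has a nondiscrete reflexive limit. By Corollary~\ref{C:small} this limit has more than $\aleph_1$ elements, and the associated tree is a Kurepa tree.

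It remains to produce a model in which no tower has a nondiscrete reflexive limit. Assume CH, let $G$ be the nondiscrete limit of a tower, and let $U_\alpha$ be the kernel of its $\alpha$th projection. Let $Q(G)$ consist of the pairs $(s,F)$, where $F\subset G$ is countable and $s=(\chi_\alpha)_{\alpha<\gamma}$ is a sequence in $G^\wedge$, of countable length, such that $\chi_\alpha$ is nontrivial on $U_\alpha$. Put $(s',F')\leq(s,F)$ if $s'$ extends $s$, $F\subset F'$, and all the new terms of $s'$ are trivial on $F$.

By CH we have $|G^\wedge|=\aleph_1$, so there are only $\aleph_1$ sequences $s$. Conditions with the same $s$ are compatible. Coordinatewise unions give greatest lower bounds for compatible pairs and for decreasing $\omega$-sequences. Every $s$ can be prolonged, since $\langle F\rangle$ is countable and closed while each $U_\alpha$ is uncountable. Thus $Q(G)$ adds a sequence $(\chi_\alpha)_{\alpha<\omega_1}$ of continuous characters such that
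\begin{equation}\label{eq:null}
\begin{gathered}
\chi_\alpha\text{ is nontrivial on }U_\alpha\text{ for each }\alpha,\\
\text{and for each }x\in G,\ \chi_\alpha(x)=1\text{ for all large }\alpha.
\end{gathered}
\end{equation}

Starting from GCH, iterate forcings of the form $Q(G)$ with countable support for $\omega_2$ steps. The iteration is countably closed and has the $\aleph_2$-chain condition. The iterands have size at most $\aleph_2$, so CH and $2^{\aleph_1}=\aleph_2$ hold at every stage. A tower is coded by a subset of $\omega_1$, so each tower of the final model appears, up to isomorphism, at an intermediate stage. By the usual bookkeeping we arrange that it is treated at some later stage, where we force with $Q(G)$ if its limit $G$ is nondiscrete.

By Silver's lemma, the limit of a tower acquires no new elements once the tower has appeared. Hence in the final model every nondiscrete limit of a tower has a sequence satisfying \eqref{eq:null}. By Lemma~\ref{L:test}, no such limit is reflexive.
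\end{proof}

Theorems~\ref{T:yes} and~\ref{T:no} together prove Theorem~\ref{E}.

\section{Problem section}

The proof of Theorem~\ref{T:index} depends on an admissible base. We do not know whether its weakest nontrivial case holds without one.

\begin{problem}
Is every subgroup of finite index in a reflexive $P$-group reflexive?
\end{problem}

Our ZFC counterexamples to Question~\ref{Q1} have either complete factors or factors of character $\aleph_1$. Under $(\ast)$, the direct sum of countably many copies of $P\Z_2^{\omega_1}$ is a counterexample with both properties.

\begin{problem}
Is there, in ZFC, a sequence of complete reflexive $P$-groups of character $\aleph_1$ whose $P$-modified product is not reflexive?
\end{problem}

\end{document}
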